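\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\def\ma{\mathcal{A}}
\def\mb{\mathcal{B}}
\def\mf{\mathcal{F}}
\def\mg{\mathcal{G}}
\def\mh{\mathcal{H}}
\def\mx{\mathcal{X}}
\def\my{\mathcal{Y}}
\def\bs{\setminus}
\def\uu{U^{[ck]}_{c,k}}
\def\ge{\geqslant}
\def\le{\leqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}
\newtheorem{con}{Construction}

\begin{document}

\title{\bf Complete intersection theorems for uniform partitions of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider pairs of families of partitions of a $ck$-set into $k$ blocks of size $c$, such that each member of one family has at least $t$ blocks in common with each member of the other. For all $c\ge3$ and $k\ge t+2$, we prove that only pairs of Frankl type maximize the product of the two sizes, and we find the exact range in which the only maximizers are two copies of a star. We also determine the maximum of the smaller of the two sizes. This proves the complete intersection conjecture of Meagher and Moura for every $c\ge3$, and identifies all extremal families.
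\end{abstract}

\section{Introduction}

A family of sets is \emph{$t$-intersecting} if every two of its members have at least $t$ common elements. Erd\H{o}s, Ko and Rado \cite{EKR} showed that, for large $n$, a largest $t$-intersecting family of $k$-subsets of $[n]:=\{1,\dots,n\}$ is a \emph{star}: it consists of all $k$-sets through $t$ fixed elements. Frankl \cite{F78} and Wilson \cite{W} found the exact range of $n$ in which stars are largest. For smaller $n$, Frankl proposed the families of all $k$-sets containing at least $t+i$ out of $t+2i$ fixed elements, and the complete intersection theorem of Ahlswede and Khachatrian \cite{AK97} says that one of them is always largest. For permutations, the analogous statement was conjectured in \cite{EFP}, and was recently proved for all large symmetric groups by Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}.

Two families $\mf$ and $\mg$ are \emph{cross $t$-intersecting} if $|F\cap G|\ge t$ whenever $F\in\mf$ and $G\in\mg$. The problem of maximizing $|\mf||\mg|$ for sets goes back to Pyber \cite{P}; see \cite{WL,ZW} for recent work.

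This paper is about uniform partitions. A \emph{block} is a $c$-subset of $[ck]$. Following \cite{YCZ}, we write $U^{[ck]}_{c,\ell}$ for the collection of all sets of $\ell$ pairwise disjoint blocks. The members of $\uu$ are the \emph{$c$-uniform partitions} of $[ck]$, and the intersection of two of them is the set of their common blocks. Two partitions with $k-1$ common blocks are equal, so only the case $k\ge t+2$ is of interest. Put
$$u_s=\frac{(cs)!}{(c!)^s\,s!},$$
the number of $c$-uniform partitions of a $cs$-set. A \emph{star} now consists of the $u_{k-t}$ partitions containing a fixed member of $U^{[ck]}_{c,t}$.

Meagher and Moura \cite{MM} proved that stars are the largest $t$-intersecting subfamilies of $\uu$ when $t=1$, and when the parameters are suitably large. They also conjectured an analogue of the Ahlswede--Khachatrian theorem. Kupavskii \cite{K} showed that stars are largest for $c\ge3$, $k\ge1000$ and $t\le k/2$. For pairs of families, Yao, Cao and Zhang \cite[Theorem 1.1]{YCZ} proved that $|\mf||\mg|$ is maximum only for two copies of a star, provided that $c\ge3$ and either $c\ge3+2\log_2t$ or $k\ge2t+2$. A general theorem of Wen and Lv \cite{WL} on spread families applies to $\uu$ with spread parameter $r=u_{k-t}^{1/(k-t)}$. It gives the same conclusion if $r\ge2e\max\{(t+2)^2,k^2/(k-t)\}$, and shows that stars are the largest $t$-intersecting families if $r\ge2ek$. All these results for uniform partitions lie inside the range where stars are extremal. To treat all parameters, we need the following pairs.

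\begin{con}\label{con}
Let $a$ and $b$ be non-negative integers with $t+a+b\le k$, and let $Z\in U^{[ck]}_{c,t+a+b}$. Write
$$\mh_i(Z)=\{F\in\uu:|F\cap Z|\ge t+i\}.$$
Then $\mh_a(Z)$ and $\mh_b(Z)$ are cross $t$-intersecting. We call $(\mh_a(Z),\mh_b(Z))$ a \emph{Frankl pair of type $(a,b)$}. By inclusion and exclusion, its families have sizes $h(a,b)$ and $h(b,a)$, where
$$h(a,b)=\sum_{j=0}^{b}(-1)^j\binom{t+a+j-1}{j}\binom{t+a+b}{t+a+j}u_{k-t-a-j}.$$
\end{con}

Our first result solves the product problem for all $c\ge3$, with no relation assumed between $c$ and the other parameters.

\begin{thm}\label{PROD}
Let $c$, $k$ and $t$ be positive integers with $c\ge3$ and $k\ge t+2$. If $\mf$ and $\mg$ are cross $t$-intersecting subfamilies of $\uu$, then
$$|\mf||\mg|\le\max_{a+b\le k-t}h(a,b)h(b,a),$$
and equality holds only if $(\mf,\mg)$ is a Frankl pair.
\end{thm}

Type $(0,0)$ is two copies of a star. Type $(k-t,0)$ consists of one partition and all $h(0,k-t)$ partitions sharing at least $t$ blocks with it. Our second result gives the exact range in which the conclusion of \cite[Theorem 1.1]{YCZ} is true.

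\begin{thm}\label{STAR}
Let $c$, $k$ and $t$ be positive integers with $c\ge3$ and $k\ge t+2$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Every pair of cross $t$-intersecting subfamilies of $\uu$ with maximum product of sizes consists of two copies of a star.
\item[\rm(ii)] $t<\binom{c(k-t)-1}{c-1}$ and $h(0,k-t)<u_{k-t}^2$.
\end{itemize}
\end{thm}

For example, if $c=3$ and $k-t=2,3,4$, then (ii) reads $t\le3$, $t\le10$ and $t\le22$, respectively, while \cite{YCZ} covers $t=1$, $t=1$ and $t\le2$.

Since the best pair need not be symmetric, Theorem \ref{PROD} does not settle the problem for a single family. Put
$$M=\max_{0\le i\le(k-t)/2}h(i,i).$$
The conjecture of Meagher and Moura asserts that a $t$-intersecting subfamily of $\uu$ has at most $M$ members. For $c\ge3$, we prove it in a stronger form.

\begin{thm}\label{MIN}
Let $c$, $k$ and $t$ be positive integers with $c\ge3$ and $k\ge t+2$. If $\mf$ and $\mg$ are cross $t$-intersecting subfamilies of $\uu$, then $\min\{|\mf|,|\mg|\}\le M$. Equality holds if and only if $\mf=\mg=\mh_i(Z)$ for some $i$ with $h(i,i)=M$ and some $Z\in U^{[ck]}_{c,t+2i}$. In particular, these are exactly the largest $t$-intersecting subfamilies of $\uu$.
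\end{thm}

Our proofs need $c\ge3$. The case $c=2$ of the conjecture, which concerns perfect matchings of complete graphs, is not settled here.

The main step is to show that an extremal pair is already cross $t$-intersecting inside one fixed partition. For this we split the blocks through two given points anew, according to a random colouring. Random two-colourings are also used to separate families in the spread approximation method of Kupavskii and Zakharov \cite{KZ}. After this reduction, we adapt the generating set method \cite{AK97} and the pushing-pulling method \cite{AK99} of Ahlswede and Khachatrian. Generating sets were applied to products by Zhang and Wu \cite{ZW}, and our essential elements are akin to the necessary intersection points of \cite{GMPS}. For $k\ge2t+1$ we use the $t$-cover count of \cite{YCZ}.

The paper is arranged as follows. Section \ref{S2} proves a slightly more general form of Theorem \ref{PROD}. Theorems \ref{STAR} and \ref{MIN} are deduced from it in Sections \ref{S3} and \ref{S4}. The numerical estimates are collected in Section \ref{S5}.

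\section{Proof of Theorem \ref{PROD}}\label{S2}

From now on $c\ge3$ and $m:=k-t\ge2$, and we abbreviate $\uu$ to $U$. For $s\ge1$, put
\begin{equation}\label{R}
R_s=\frac{u_s}{u_{s-1}}=\binom{cs-1}{c-1}\ge\frac{(3s-1)(3s-2)}{2}.
\end{equation}
The sequence $R_s$ is strictly increasing, with $u_2=R_2\ge10$, $R_3\ge28$ and $R_4\ge55$. For $\mf\subseteq U$ and $S\in U^{[ck]}_{c,s}$, let $\mf_S=\{F\in\mf:S\subseteq F\}$, so that $|U_S|=u_{k-s}$. We call $S$ a \emph{$t$-cover} of $\mf$ if $|S\cap F|\ge t$ for all $F\in\mf$.

Theorem \ref{PROD} is the case $w=0$ of the next theorem. The other case will give Theorem \ref{MIN}.

\begin{thm}\label{MAIN}
Let $w\in\{0,M/10\}$. If $\mf$ and $\mg$ are cross $t$-intersecting subfamilies of $U$ for which $(|\mf|-w)(|\mg|-w)$ is maximum, then $(\mf,\mg)$ is a Frankl pair.
\end{thm}

Throughout this section, fix such a pair with $|\mf|\le|\mg|$, and put $p=|\mf|-w$ and $q=|\mg|-w$. Construction \ref{con} gives $pq\ge(M-w)^2>w^2$. Since $p,q\ge-w$, both $p$ and $q$ are positive. Then $q\ge M-w\ge9w$, and we record that
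\begin{equation}\label{pq}
pq\ge81w^2,\qquad q\ge\tfrac{9}{10}|\mg|.
\end{equation}
As $p,q>0$, the pair is \emph{maximal}: every member of $U$ which is a $t$-cover of $\mg$ lies in $\mf$, and vice versa. Moreover, if $\mf',\mg'\subseteq U$ are cross $t$-intersecting, then
\begin{equation}\label{opt}
(f-w)(g-w)\le pq\qquad\mbox{for all real }f\in[0,|\mf'|]\mbox{ and }g\in[0,|\mg'|].
\end{equation}
This follows from the choice of $(\mf,\mg)$ if $f,g\ge w$, and otherwise the left side is at most $w^2$.

\subsection{The case $k\ge2t+1$}

The count in the next proof is that of \cite[Lemma 2.2]{YCZ}.

\begin{lem}\label{small}
If $k\ge2t+1$, then $\mf=\mg=U_T$ for some $T\in U^{[ck]}_{c,t}$.
\end{lem}
\begin{proof}
Let $t+a$ and $t+b$ be the smallest sizes of a $t$-cover of $\mg$ and of $\mf$, respectively. Then $0\le a,b\le m$. Suppose $S\in U^{[ck]}_{c,s}$ is not a $t$-cover of $\mg$, and pick $G\in\mg$ with $|S\cap G|<t$. Every member of $\mf_S$ contains a block of $G$ disjoint from all blocks of $S$, and there are at most $k-s$ such blocks. Hence
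\begin{equation}\label{branch}
|\mf_S|\le(k-s)\max\{|\mf_{S'}|:S'\in U^{[ck]}_{c,s+1}\}.
\end{equation}
Each member of $\mf$ contains $t$ blocks of a fixed $t$-cover of size $t+b$. Applying \eqref{branch} for $s=t,\dots,t+a-1$, we obtain $|\mf|\le\binom{t+b}{t}\frac{m!}{(m-a)!}u_{m-a}$. Together with the symmetric bound for $\mg$, this gives
$$|\mf||\mg|\le g(a)g(b),\qquad\mbox{where}\quad g(i)=\binom{t+i}{t}\frac{m!}{(m-i)!}\,u_{m-i}.$$
On the other hand, $(\sqrt{|\mf||\mg|}-w)^2\ge pq\ge(M-w)^2$, so $|\mf||\mg|\ge M^2\ge u_m^2$. By Lemma \ref{ineq1}, we have $a=b=0$. Thus $\mf=U_T$ and $\mg=U_{T'}$ for some $T,T'\in U^{[ck]}_{c,t}$. If $T\ne T'$, then $T$ is not a $t$-cover of $\mg$, because $|U_T\cap U_{T'}|\le u_{m-1}<u_m$. In that case \eqref{branch} gives $|\mf|\le mu_{m-1}<u_m$, a contradiction.
\end{proof}

\subsection{The case $k\le2t$}

In this subsection $2\le m\le t$. We shall repeatedly enlarge one family at the expense of the other. The first lemma says that such an exchange always involves a large part of $\mg$.

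\begin{lem}\label{exchange}
Let $\alpha,\beta>0$, and let $\xi\in[0,|\mf|]$ and $\eta\in[0,|\mg|]$ be not both zero. Suppose that one cross $t$-intersecting pair in $U$ has sizes at least $|\mf|+\alpha\xi$ and $|\mg|-\eta$, and another has sizes at least $|\mf|-\xi$ and $|\mg|+\beta\eta$. Then $\xi,\eta>0$ and
$$\eta\ge\frac{\alpha\beta-1}{\beta(\alpha+1)}\,q.$$
\end{lem}
\begin{proof}
By \eqref{opt}, we have $(p+\alpha\xi)(q-\eta)\le pq$ and $(p-\xi)(q+\beta\eta)\le pq$. So if one of $\xi$ and $\eta$ vanishes, then both do. Hence $\xi,\eta>0$, and the two inequalities become
$$\frac q\eta\le1+\frac{p}{\alpha\xi},\qquad\frac p\xi\le1+\frac{q}{\beta\eta}.$$
Substituting the second into the first gives $\frac q\eta\big(1-\frac1{\alpha\beta}\big)\le1+\frac1\alpha$, as required.
\end{proof}

Let $x$ and $y$ be distinct points of $[ck]$. A block \emph{separates} $\{x,y\}$ if it contains exactly one of $x$ and $y$. A partition $F\in U$ has either no such block or two of them. Let $F^{xy}$ be obtained from $F$ by deleting these blocks. Suppose that there are two, and that $F'\in U_{F^{xy}}\bs\{F\}$. Then each block of $F'\bs F^{xy}$ meets both blocks of $F\bs F^{xy}$ and equals neither of them. Consequently,
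\begin{equation}\label{resplit}
F'\cap G=F^{xy}\cap G\quad\mbox{for every }G\in U\mbox{ containing a block of }F\bs F^{xy}.
\end{equation}

We say $F\in\mf$ is \emph{critical for $\{x,y\}$} if $F^{xy}$ is not a $t$-cover of $\mg$. Critical members of $\mg$ are defined symmetrically. A critical member has $x$ and $y$ in different blocks. The set $\{x,y\}$ is a \emph{critical pair} if some member of $\mf$ or $\mg$ is critical for it.

\begin{lem}\label{expand}
Let $\mx'$ be a set of members of $\mf$ which are critical for $\{x,y\}$. Then $\bigcup_{F\in\mx'}U_{F^{xy}}$ contains at least $7|\mx'|$ partitions outside $\mf$. The same holds with $\mg$ in place of $\mf$.
\end{lem}
\begin{proof}
Let $F\in\mx'$, and pick $G\in\mg$ with $|F^{xy}\cap G|<t$. Then $G$ contains a block of $F\bs F^{xy}$. By \eqref{resplit}, no partition $F'\in U_{F^{xy}}\bs\{F\}$ belongs to $\mf$. Of these partitions, $\binom{2c-2}{c-1}-1\ge5$ have $x$ and $y$ in different blocks, and $\binom{2c-2}{c-2}\ge4$ have them in the same block.

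A partition $F'$ of the first kind arises from only one $F\in\mx'$, since $F^{xy}=(F')^{xy}$ and $F$ is the only member of $\mf$ containing $F^{xy}$.

Let $F'$ be of the second kind. By maximality, there exists $G_0\in\mg$ with $|F'\cap G_0|<t$. If $F'$ arises from $F\in\mx'$, then $|F^{xy}\cap G_0|<t$. So $F$ contains a block $e$ of $G_0$ separating $\{x,y\}$, and there are at most two choices for $e$. Now $F^{xy}$ consists of the blocks of $F'$ disjoint from $e$, so $F'$ and $e$ determine $F$. Thus $F'$ arises from at most two members of $\mx'$.

Altogether we obtain at least $5|\mx'|+\frac42|\mx'|$ partitions. The proof for $\mg$ is identical.
\end{proof}

Call a block \emph{heavy} if it belongs to more than $|\mg|-\frac67q$ members of $\mg$.

\begin{lem}\label{heavy}
Let $\{x,y\}$ be a critical pair. Then the following hold.
\begin{itemize}
\item[\rm(i)] No heavy block contains both $x$ and $y$.
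\item[\rm(ii)] Some heavy block separates $\{x,y\}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mx\subseteq\mf$ and $\my\subseteq\mg$ be the sets of members critical for $\{x,y\}$, and put $\xi=|\mx|$ and $\eta=|\my|$. Colour each block separating $\{x,y\}$ blue or red. Let $\mx'$ consist of the members of $\mx$ whose two separating blocks are blue, and let $\my'$ consist of the members of $\my$ whose two separating blocks are red. Set
$$\mf'=(\mf\bs\mx)\cup\bigcup_{F\in\mx'}U_{F^{xy}},\qquad\mg'=(\mg\bs\my)\cup\bigcup_{G\in\my'}U_{G^{xy}}.$$
Take $F\in(\mf\bs\mx)\cup\mx'$ and $G\in(\mg\bs\my)\cup\my'$. We have $F^{xy}\cap G^{xy}=F^{xy}\cap G=F\cap G^{xy}$, and this set has size at least $t$ if $F\notin\mx$ or $G\notin\my$. If $F\in\mx'$ and $G\in\my'$, then $F$ and $G$ share no separating block, so again $|F^{xy}\cap G^{xy}|\ge t$. Hence $\mf'$ and $\mg'$ are cross $t$-intersecting. By Lemma \ref{expand},
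\begin{equation}\label{sizes}
|\mf'|\ge|\mf|-\xi+8|\mx'|,\qquad|\mg'|\ge|\mg|-\eta+8|\my'|.
\end{equation}

(i) The two monochromatic colourings show that Lemma \ref{exchange} applies with $\alpha=\beta=7$. So $\xi>0$ and $\eta\ge\frac67q$. No member of $\my$ has a block containing both $x$ and $y$, and (i) follows.

(ii) Now choose the colours independently and uniformly at random. Let $\sigma$ be the number of pairs $(F,G)\in\mx\times\my$ which share a block separating $\{x,y\}$. Then
$$\mathbb E|\mx'|=\frac\xi4,\qquad\mathbb E|\my'|=\frac\eta4,\qquad\mathbb E\big(|\mx'||\my'|\big)=\frac{\xi\eta-\sigma}{16}.$$
By \eqref{opt} and \eqref{sizes}, every colouring satisfies $(p-\xi+8|\mx'|)(q-\eta+8|\my'|)\le pq$. Taking expectations gives $(p+\xi)(q+\eta)-4\sigma\le pq$, that is,
$$4\sigma\ge\xi q+\eta p+\xi\eta.$$
Let $\Delta$ be the largest number of members of $\mg$ containing one block that separates $\{x,y\}$. Then $\sigma\le2\xi\Delta$. Writing $\rho=p/|\mf|\le p/\xi$, we get
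$$8\Delta\ge q+\eta(1+\rho)\ge\frac{13+6\rho}{7}\,q,\qquad\mbox{so}\qquad\Delta+\frac67q\ge\frac{61+6\rho}{56}\,q.$$
If $\rho\ge\frac12$, then the last expression is at least $\frac{64}{56}\cdot\frac9{10}|\mg|>|\mg|$ by \eqref{pq}. If $\rho<\frac12$, then $p<w$, so $q>81w$ by \eqref{pq}, and the expression exceeds $\frac{61}{56}\cdot\frac{81}{82}|\mg|>|\mg|$. In both cases $\Delta>|\mg|-\frac67q$, which proves (ii).
\end{proof}

\begin{lem}\label{centre}
There exists $Z\in U$ such that $|F\cap G\cap Z|\ge t$ for all $F\in\mf$ and $G\in\mg$.
\end{lem}
\begin{proof}
Let $W$ be the set of blocks $e$ such that every pair separated by $e$ is critical.

Suppose that $|F\cap G\cap W|<t$ for some $F\in\mf$ and $G\in\mg$, and choose such $F$ and $G$ with $|F\cap G|$ minimum. Some block of $F\cap G$ lies outside $W$, so it separates a pair $\{x,y\}$ which is not critical. Then $F^{xy}$ is a $t$-cover of $\mg$, and $U_{F^{xy}}\subseteq\mf$ by maximality. For $F'\in U_{F^{xy}}\bs\{F\}$, \eqref{resplit} gives $F'\cap G\subsetneq F\cap G$, contrary to the choice of $F$ and $G$. Hence $|F\cap G\cap W|\ge t$ always holds.

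It remains to show that the blocks of $W$ are pairwise disjoint, since then $W$ extends to a partition $Z\in U$. By Lemma \ref{heavy} (i), a block of $W$ separates no pair inside a heavy block. So a block of $W$ which meets a heavy block is equal to it. Suppose that distinct $e,e'\in W$ meet, and pick $x\in e\cap e'$ and $y\in e'\bs e$. The pair $\{x,y\}$ is separated by $e$, so it is critical. By Lemma \ref{heavy} (ii), some heavy block meets $e'$. Thus $e'$ is heavy, and then $e=e'$, a contradiction.
\end{proof}

If $\mf=\{F\}$, then $\mg=\mh_0(F)$ by maximality, and $(\mf,\mg)$ is a Frankl pair of type $(m,0)$. In the rest of this subsection we assume $|\mf|\ge2$.

Fix $Z$ as in Lemma \ref{centre}, and identify its blocks with the elements of $[k]$. For $P\in U$, the set $P\cap Z$ lies in
$$\Omega=\{A\subseteq[k]:|A|\ne k-1\}.$$
For $A\in\Omega$, let $d(A)$ be the number of $P\in U$ with $P\cap Z=A$. This number depends only on $|A|$. We have $d([k])=1$, and $d(A)=u_2-1\ge9$ if $|A|=k-2$. Furthermore,
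\begin{equation}\label{d}
d(A\bs\{i\})\ge18\,d(A)\qquad\mbox{for }A\in\Omega\bs\{[k]\}\mbox{ and }i\in A.
\end{equation}
To see this, let $P\cap Z=A$. Choose one of the at least two blocks in $P\bs Z$, and split its union with the block $i$ into two blocks in one of the $u_2-1$ other ways. Both new blocks meet the block $i$ and differ from it. So the new partition meets $Z$ in $A\bs\{i\}$, and it determines $P$ and the choices made. This proves \eqref{d}. In particular, $d(A)\ge9$ for all $A\in\Omega\bs\{[k]\}$.

For $\ma\subseteq\Omega$, let $d(\ma)=\sum_{A\in\ma}d(A)$, the size of the family $\{P\in U:P\cap Z\in\ma\}$. In this way, cross $t$-intersecting families $\ma,\mb\subseteq\Omega$ give cross $t$-intersecting subfamilies of $U$ of sizes $d(\ma)$ and $d(\mb)$. We call such a pair $(\ma,\mb)$ \emph{good} if $d(\ma)=|\mf|$ and $d(\mb)=|\mg|$. By Lemma \ref{centre} and maximality, the families
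$$\ma_0=\{F\cap Z:F\in\mf\},\qquad\mb_0=\{G\cap Z:G\in\mg\}$$
form a good pair. Since $|\mf|\ge2$, each family of a good pair has a member other than $[k]$, and so $|\mg|\ge|\mf|\ge9$. Also, if $(\ma,\mb)$ is good, then every set in $\Omega$ which is a $t$-cover of $\mb$ belongs to $\ma$, and vice versa, for otherwise \eqref{opt} would fail.

Given a good pair $(\ma,\mb)$, we call $i\in[k]$ \emph{essential} if there are $A\in\ma$ and $B\in\mb$ with $|A\cap B|=t$ and $i\in A\cap B$. Write $\deg(i)=d(\{B\in\mb:i\in B\})$.

\begin{lem}\label{essential}
Let $(\ma,\mb)$ be a good pair, and let $I$ be the set of its essential elements. Then the following hold.
\begin{itemize}
\item[\rm(i)] $\deg(i)\ge\frac{27}{32}|\mg|$ for each $i\in I$.
\item[\rm(ii)] $\deg(i)\le\frac16|\mg|$ for each $i\notin I$.
\item[\rm(iii)] $|A\cap B\cap I|\ge t$ for all $A\in\ma$ and $B\in\mb$.
\end{itemize}
\end{lem}
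\begin{proof}
(i) Let $\mx$ consist of the sets $A\in\ma$ such that $A\bs\{i\}$ is not a $t$-cover of $\mb$, and define $\my\subseteq\mb$ symmetrically. Both are non-empty, and all their members contain $i$. The families
$$\ma\cup\{A\bs\{i\}:A\in\mx,\ A\ne[k]\}\qquad\mbox{and}\qquad\mb\bs\my$$
are cross $t$-intersecting, and the added sets are not in $\ma$. If $[k]\notin\mx$, then the added sets have total weight at least $18d(\mx)$ by \eqref{d}. If $[k]\in\mx$, then $\mx=\ma$, so $d(\mx)\ge9$ and the added weight is at least $18(d(\mx)-1)\ge16d(\mx)$. The same argument works with $\ma$ and $\mb$ exchanged. Lemma \ref{exchange} with $\alpha=\beta=16$, together with \eqref{pq}, yields
$$\deg(i)\ge d(\my)\ge\tfrac{15}{16}q\ge\tfrac{27}{32}|\mg|.$$

(ii) Let $i\notin I$. If $i\in B\in\mb$ and $B\ne[k]$, then $B\bs\{i\}\in\Omega$ is a $t$-cover of $\ma$, so it belongs to $\mb$. By \eqref{d} and $|\mg|\ge9$, we get $\deg(i)\le1+\frac1{18}|\mg|\le\frac16|\mg|$.

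(iii) Let $B\in\mb\bs\{[k]\}$. Deleting the elements of $B\bs I$ one at a time as in (ii), we see that $B\cap I\in\mb$. This proves (iii) for $B\ne[k]$. The case $B=[k]$ follows, since $\mb$ has another member.
\end{proof}

We recall the shifting operation. For $i<j$ and $\ma\subseteq2^{[k]}$, the family $S_{ij}(\ma)$ is obtained by replacing $A\in\ma$ with $(A\bs\{j\})\cup\{i\}$ whenever $j\in A$, $i\notin A$ and the new set is not in $\ma$. This preserves the number of sets of each size, and if $\ma$ and $\mb$ are cross $t$-intersecting, then so are $S_{ij}(\ma)$ and $S_{ij}(\mb)$; see \cite{F87}. Hence shifting takes good pairs to good pairs. After relabelling, we may assume that the set of essential elements of $(\ma_0,\mb_0)$ is $[n]$.

\begin{lem}\label{symmetric}
The families $\ma_0$ and $\mb_0$ are invariant under all permutations of $[n]$.
\end{lem}
\begin{proof}
Suppose a good pair has $[n]$ as its set of essential elements, and apply $S_{ij}$ to it, where $i<j\le n$. This changes neither $\deg(i)+\deg(j)$ nor the degree of any other element. By Lemma \ref{essential} (i), the new degrees of $i$ and $j$ are at least $(2\cdot\frac{27}{32}-1)|\mg|>\frac16|\mg|$. By Lemma \ref{essential} (i) and (ii), the set of essential elements is still $[n]$.

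Thus finitely many shifts turn $(\ma_0,\mb_0)$ into a good pair $(\ma,\mb)$, with the same essential elements, which is fixed by $S_{ij}$ for all $i<j\le n$. If $S_{ij}$ changes a family, then the result is not invariant under the transposition $(i\ j)$. Therefore it suffices to prove that $\ma$ and $\mb$ are invariant under all permutations of $[n]$, for then none of the shifts changed anything.

Let $\ell\in[n]$ be the largest integer such that $\ma$ and $\mb$ are both invariant under all permutations of $[\ell]$, and suppose that $\ell<n$. For $0\le r<\ell$, let $\ma(r)$ consist of the sets $A\in\ma$ such that
$$\ell+1\notin A,\qquad|[\ell]\bs A|=r,\qquad(A\bs\{i\})\cup\{\ell+1\}\notin\ma\ \mbox{ for }i\in A\cap[\ell].$$
By invariance, the last condition holds for all $i\in A\cap[\ell]$ as soon as it holds for one. For other integers $r$, let $\ma(r)=\emptyset$. Put
$$\ma^*(r)=\{(A\bs\{i\})\cup\{\ell+1\}:A\in\ma(r),\ i\in A\cap[\ell]\},$$
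and define $\mb(r)$ and $\mb^*(r)$ in the same way. The family $\ma^*(r)$ is disjoint from $\ma$. Since $\ma(r)$ is invariant under the permutations of $[\ell]$ and $d(A)$ depends only on $|A|$, for $0\le r<\ell$ we have
\begin{equation}\label{push}
d(\ma^*(r))=\frac{\binom{\ell}{r+1}}{\binom{\ell}{r}}\,d(\ma(r))=\frac{\ell-r}{r+1}\,d(\ma(r)),
\end{equation}
and likewise for $\mb$.

\begin{cl}\label{claim}
If $A^*\in\ma^*(r)$ and $B\in\mb$ satisfy $|A^*\cap B|<t$, then $B\in\mb(\ell-t-r)$. The same holds with $\ma$ and $\mb$ exchanged.
\end{cl}
\begin{proof}
For every $i\in[\ell]\bs A^*$, the set $A_i=(A^*\bs\{\ell+1\})\cup\{i\}$ belongs to $\ma$. Comparing $|A_i\cap B|\ge t$ with $|A^*\cap B|<t$, we find that $i\in B$, $\ell+1\notin B$ and $|A_i\cap B|=t$. In particular, $[\ell]\subseteq A^*\cup B$. Fix one such $i$. Then $[\ell]\subseteq A_i\cup B$.

For $j\in A_i\cap B$, the set $(B\bs\{j\})\cup\{\ell+1\}$ meets $A_i$ in $t-1$ elements, so it is not in $\mb$. Each such $j$ is essential, so $j\le n$. Moreover, $j>\ell+1$ is impossible, because $\mb$ is fixed by $S_{\ell+1,j}$. Hence $A_i\cap B\subseteq[\ell]$, and $[\ell]$ is the disjoint union of $A_i\cap B$, $[\ell]\bs A_i$ and $[\ell]\bs B$. So $|[\ell]\bs B|=\ell-t-r$. Since $(B\bs\{i\})\cup\{\ell+1\}\notin\mb$, the claim follows.
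\end{proof}

If all $\ma(r)$ and $\mb(r)$ were empty, then $\ma$ and $\mb$, being fixed by the shifts $S_{i,\ell+1}$, would be invariant under the permutations of $[\ell+1]$. So there are integers $r$ and $s$ with $r+s=\ell-t$ and $\ma(r)\cup\mb(s)\ne\emptyset$. By Claim \ref{claim}, both
$$\big(\ma\cup\ma^*(r),\ \mb\bs\mb(s)\big)\qquad\mbox{and}\qquad\big(\ma\bs\ma(r),\ \mb\cup\mb^*(s)\big)$$
are cross $t$-intersecting pairs. If one of $\ma(r)$ and $\mb(s)$ were empty, then one of these pairs would violate \eqref{opt}. Hence $r,s\ge0$. By \eqref{push}, Lemma \ref{exchange} applies with $\alpha=\frac{t+s}{r+1}$ and $\beta=\frac{t+r}{s+1}$. As
$$(t+r)(t+s)-(r+1)(s+1)=(t-1)(t+r+s+1),$$
it gives $d(\mb(s))\ge\frac{t-1}{t+r}\,q$. Now $r\le\ell-t\le k-1-t\le t-1$ and $t\ge2$, so
$$d(\mb(s))\ge\frac{t-1}{2t-1}\,q\ge\frac q3\ge\frac3{10}|\mg|.$$
However, no member of $\mb(s)$ contains the essential element $\ell+1$. So $d(\mb(s))\le\frac5{32}|\mg|$ by Lemma \ref{essential} (i), a contradiction.
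\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{MAIN}}]
By Lemma \ref{small} and the discussion after Lemma \ref{centre}, we may assume that $k\le2t$ and $|\mf|\ge2$. Let $Z'\subseteq Z$ be the set of blocks labelled by $[n]$. Let $r$ and $r'$ be the minima of $|A\cap[n]|$ over $A\in\ma_0$ and of $|B\cap[n]|$ over $B\in\mb_0$, respectively. By Lemma \ref{symmetric}, there are $A\in\ma_0$ and $B\in\mb_0$ with $|A\cap B\cap[n]|=\max\{0,r+r'-n\}$. Lemma \ref{essential} (iii) then gives $r+r'-n\ge t$.

Put $a=r-t$ and $b=n-r$. Then $a,b\ge0$, $|Z'|=t+a+b$ and $r'\ge t+b$. Thus $\mf\subseteq\mh_a(Z')$ and $\mg\subseteq\mh_b(Z')$, and both inclusions are equalities by maximality.
\end{proof}

\section{Proof of Theorem \ref{STAR}}\label{S3}

Condition (ii) says that $t<R_m$ and $h(0,m)<u_m^2$. We have $h(m,0)=1$ and
\begin{equation}\label{01}
h(1,0)h(0,1)=u_{m-1}\big((t+1)u_m-tu_{m-1}\big)=u_m^2-(R_m-1)(R_m-t)u_{m-1}^2.
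\end{equation}
If (ii) fails, then a Frankl pair of type $(1,0)$ or $(m,0)$ has product at least $u_m^2$. Such a pair is not two copies of a star, so (i) fails.

Now assume (ii). By Theorem \ref{PROD}, it is enough to show that $h(a,b)h(b,a)<u_m^2$ whenever $a\le b$, $b\ge1$ and $a+b\le m$. For $(a,b)=(0,1)$ this follows from \eqref{01}, and for $(a,b)=(0,m)$ it is assumed. For $(a,b)=(1,1)$, the inequality $t+1\le R_m$ gives
$$h(1,1)=u_{m-1}+(t+1)(u_{m-1}-u_{m-2})\le u_m-(R_m-R_{m-1})u_{m-2}<u_m.$$

In the remaining cases $2\le b\le m-1$, so $m\ge3$. Write
\begin{equation}\label{chi}
\chi(i)=\binom{t+2i}{i}\frac{u_{m-i}}{u_m}\qquad(0\le i\le m).
\end{equation}
Since $((t+a+b)!)^2\le(t+2a)!\,(t+2b)!$, the union bound gives
$$h(a,b)h(b,a)\le\binom{t+a+b}{b}u_{m-a}\binom{t+a+b}{a}u_{m-b}\le\chi(a)\chi(b)u_m^2.$$
Counting the partitions which share exactly $t$ blocks with a fixed one, we obtain
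$$u_m^2>h(0,m)\ge\binom km(u_m-mu_{m-1})\ge\frac{25}{28}\binom kmu_m,$$
where we used $m/R_m\le3/28$. So Lemma \ref{ineq3} applies, and $\chi(i)\le\frac9{10}$ for $2\le i\le m-1$. Also $\chi(0)=1$ and $\chi(1)=(t+2)/R_m\le\frac{29}{28}$. Hence $\chi(a)\chi(b)\le\frac{29}{28}\cdot\frac9{10}<1$, which completes the proof.\qed

\section{Proof of Theorem \ref{MIN}}\label{S4}

Let $w=M/10$. By Theorem \ref{MAIN}, a cross $t$-intersecting pair which maximizes $(|\mf|-w)(|\mg|-w)$ is a Frankl pair, say of type $(a,b)$. As noted after the statement of that theorem, both of its families have more than $w$ members. Lemma \ref{ineq2} therefore forces $a=b$, and so the maximum equals $(M-w)^2$.

Now let $\mf$ and $\mg$ be cross $t$-intersecting with $\min\{|\mf|,|\mg|\}\ge M$. Then $(|\mf|-w)(|\mg|-w)\ge(M-w)^2$, so this pair attains the maximum. Hence $\mf=\mg=\mh_i(Z)$ for some $i$ and some $Z\in U^{[ck]}_{c,t+2i}$, and $h(i,i)=M$. The converse is clear from Construction \ref{con}. The last assertion is the case $\mf=\mg$.\qed

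\section{Inequalities}\label{S5}

Recall that $c\ge3$ and $m=k-t\ge2$. The function $g$ was defined in the proof of Lemma \ref{small}, and $\chi$ in \eqref{chi}.

\begin{lem}\label{ineq1}
If $k\ge2t+1$, then $g(i)<g(0)=u_m$ for $1\le i\le m$.
\end{lem}
\begin{proof}
Let $0\le i\le m-2$ and $s=m-i\ge2$. Since $t\le m-1$, we have $t+i+1\le s+2i\le s(i+1)$. By \eqref{R},
$$\frac{g(i+1)}{g(i)}=\frac{t+i+1}{i+1}\cdot\frac{s}{R_s}\le\frac{s^2}{R_s}\le\frac25.$$
Finally, $g(m)=\frac{t+m}{m}g(m-1)<2g(m-1)\le\frac45g(0)$.
\end{proof}

\begin{lem}\label{ineq2}
If $a>b\ge0$ and $a+b\le m$, then $h(a,b)\le M/10$.
\end{lem}
\begin{proof}
The number $h(a,b)$ counts the partitions which miss at most $b$ of $t+a+b$ fixed disjoint blocks. Hence $h(a,b)\le h(b+1,b)$. Put $s=m-b$. Then $s\ge b+1$, and $s\ge2$ because $m\ge2$.

If $s=2$, then a partition counted by $h(b+1,b)$ contains $t+b+1=k-1$ of the fixed blocks. So $h(b+1,b)=1\le u_m/10\le M/10$.

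If $s\ge3$, then $R_s-b\ge R_s-s+1\ge26$ by \eqref{R}. Counting the partitions which miss exactly $b$ of $t+2b$ fixed disjoint blocks, we get
$$M\ge h(b,b)\ge\binom{t+2b}{b}(u_s-bu_{s-1})\ge26\binom{t+2b}{b}u_{s-1}.$$
On the other hand, $h(b+1,b)\le\binom{t+2b+1}{b}u_{s-1}\le2\binom{t+2b}{b}u_{s-1}$. Thus $h(b+1,b)\le M/13$.
\end{proof}

\begin{lem}\label{ineq3}
Suppose that $m\ge3$, $t<R_m$ and $\binom{t+m}{m}<\frac{28}{25}u_m$. Then $\chi(i)\le\frac9{10}$ for $2\le i\le m-1$.
\end{lem}
\begin{proof}
We first check that the hypotheses hold for $t=m^2$. By \eqref{R}, we have $m^2<R_m$ and $u_m\ge(3m)!/(6^mm!)$. For $m=3,4,5$, the last bound equals $280$, $15400$, $1401400$, while $\binom{m^2+m}{m}$ equals $220$, $4845$, $142506$. For $m\ge6$,
$$m!\binom{m^2+m}{m}\le(m^2+m)^m\le\Big(\frac{2m^3}{9}\Big)^m\le\frac{(3m/e)^{3m}}{6^m}\le\frac{(3m)!}{6^m}.$$
So $\binom{m^2+m}{m}\le u_m$ in all cases. For fixed $c$ and $m$, each $\chi(i)$ is non-decreasing in $t$. We may therefore assume that $t\ge m^2$. Then
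\begin{equation}\label{last}
\chi(m-1)<\frac{28}{25}\cdot\frac{\binom{t+2m-2}{m-1}}{\binom{t+m}{m}}=\frac{28}{25}\cdot\frac{m}{t+m}\prod_{j=1}^{m-1}\Big(1+\frac{m-1}{t+j}\Big)\le\frac{28}{25}\cdot\frac{e}{m+1}<\frac45.
\end{equation}
This settles the case $m=3$, so let $m\ge4$. For $1\le j\le m$, put
$$\rho_j=\frac{\chi(j)}{\chi(j-1)}=\frac{(t+2j)(t+2j-1)}{j(t+j)R_{m-j+1}}.$$
Note that $R_s$ is log-concave in $s\ge1$, being a product of positive linear functions of $s$.

Next we show that $\chi(2)\le\frac9{10}$. Otherwise $(t+4)(t+3)>1.8R_mR_{m-1}$. Since $t+1\le R_m$ and $R_m\ge55$, we have $t+3\le\frac{57}{55}R_m$ and $t+4\le\frac{58}{55}R_m$. It follows that $t+4>1.7R_{m-1}$, and then that $R_m>1.6R_{m-1}$. By log-concavity, $R_s>1.6R_{s-1}$ for $2\le s\le m$. Hence
$$\rho_j\ge\frac{t+4}{jR_{m-j+1}}>\frac{1.7\cdot1.6^{\,j-2}}{j}\qquad(3\le j\le m).$$
Thus $\rho_3>\frac9{10}$, and $\rho_j>1$ for $j\ge4$. This gives $\chi(m-1)>\frac{81}{100}$, contrary to \eqref{last}.

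Finally, for real $x\in[1,m]$ we have $t+2x-1\ge3x$. So the second derivative of $\log\frac{(t+2x)(t+2x-1)}{x(t+x)}$ is at least $\frac1{x^2}-\frac{8}{(t+2x-1)^2}>0$. Consequently $\rho_j$ is log-convex in $j$, and the indices $j$ with $\rho_j\le1$ form an interval. This interval contains $1$ or $2$, because $\rho_1\rho_2=\chi(2)<1$. Therefore the sequence $\chi(2),\dots,\chi(m-1)$ is first non-increasing and then increasing, where either part may be empty. Its maximum is $\max\{\chi(2),\chi(m-1)\}\le\frac9{10}$.
\end{proof}

\end{document}
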